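\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{On Cremona special point sets and the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $W_{p,q,r}$ be the Coxeter group whose diagram $T_{p,q,r}$ consists of three chains of $p$, $q$ and $r$ vertices with a common end. It acts birationally on the space of ordered sets of $q+r$ points in $(\bbP^{q-1})^{p-1}$, taken up to projective equivalence. This Cremona action is due to A. Coble for $p=2$ (\cite{Coble}, \cite{DO}) and to S. Mukai in general \cite{Mukai}. The stabilizer of a point set acts on its blow-up by pseudo-automorphisms. When the group is infinite, a set with a finite orbit is called Cremona special. The classical examples are the base points of a Halphen pencil and the ten nodes of a rational sextic or of a quartic symmetroid. The last two lead to orthogonal and symplectic groups over $\bbF_2$. Another example, studied by I. Dolgachev \cite{Do04}, is a set of nine points in $\bbP^5$ lying on a pencil of elliptic sextics. The planar case is treated by S. Cantat and I. Dolgachev in \cite{CD}. No classification is known in higher dimension \cite{Do11}.

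For $p,q,r\ge 3$ the groups $W_{p,q,r}$ have much more remarkable finite quotients. Let $a$ be the generator at the branch vertex and let $b_\nu,c_\nu,\ldots$ be the generators along the $\nu$-th arm. Let $N_{p,q,r}$ be the normal closure of the \emph{spider element}
\[(ab_1c_1ab_2c_2ab_3c_3)^{10}.\]
The quotients $W_{p,q,r}/N_{p,q,r}$ are the $Y$-groups of J. Conway, S. Norton, L. Soicher and A. Ivanov (\cite{Atlas}, \cite{CNS}, \cite{Ivanov}). Up to normal subgroups of order at most $4$, the types
\[(3,4,4),\quad (3,4,5),\quad (3,5,5),\quad (4,4,5),\quad (4,5,5)\]
give the three Fischer groups, the Baby Monster and the Monster. So one asks whether these presentations are geometric, that is, whether $N_{p,q,r}$ fixes some point set. The idea is not mine. As I recall, it goes back to Mukai and Dolgachev (cf. \cite{Do08}, \cite{Do11}).

In this paper we answer the question over $\bbC$ for all types. We prove that \emph{$N_{p,q,r}$ fixes a point set on which the Cremona action is defined if and only if the type is $(3,3,3)$ or $(3,3,4)$, up to order} (Theorem \ref{main}). In particular, the $Y$-presentations of the Monster, the Baby Monster and the Fischer groups are not realized. In type $(3,3,4)$ we find all the fixed sets. They depend on six parameters and come from triangles which are both inscribed in and circumscribed about a plane quartic. This gives Cremona special sets of seven points in $\bbP^2\times\bbP^2$ on which $W_{3,3,4}$ acts through the simple group $O_7(3)$. We do not classify all Cremona special sets, and we say nothing about quotients in which the spider element survives.

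The main tool, as in \cite{Do04}, is the elliptic sextic through a point set, together with association. The way we use the Geiser involution follows Coble's use of the Bertini involution.

\section{Cremona action}
\subsection{}\label{arrays} Consider arrays of nonzero complex numbers
\[(\lambda_{ijk}),\qquad 0\le i<p,\quad 0\le j<q,\quad 0\le k<r,\]
modulo multiplication by arrays which are independent of one of the indices. The classes form a torus $\bbT_{p,q,r}$. Each class has a unique representative with $\lambda_{ijk}=1$ for $ijk=0$. The generator $a$ replaces each of the remaining entries $\lambda$ of this representative by $1-\lambda$. The generators $b_\nu,c_\nu,\ldots$ act by the transpositions $(01),(12),\ldots$ of the $\nu$-th index.

An array defines $q+r$ points in $(\bbP^{q-1})^{p-1}$. The first $q$ are the coordinate points, embedded diagonally. The others are indexed by $k$ and have $i$-th component $(\lambda_{ijk}/\lambda_{0jk})_j$. Then $a$ and the last two arms generate the group $S_{q+r}$ which reorders the points. The generators $c_1,\ldots$ permute the factors, and $b_1$ acts on the last $r$ points by
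\[(x,y,\ldots)\mapsto (1/x,\,y/x,\ldots),\]
with division performed coordinatewise. This is the action of \cite{Mukai}. The arrays show that it is symmetric in $p,q,r$, which is a form of the classical association (cf. \cite{Do11}).

\subsection{}\label{general} Let $U_{p,q,r}\subset \bbT_{p,q,r}$ be the set of elements which stay in the torus under every sequence of generators. The group $W_{p,q,r}$ acts on this set. Its elements will be called \emph{configurations of type $(p,q,r)$}. Restricting the ranges of the indices gives maps $U_{p,q,r}\to U_{p',q',r'}$ which commute with $W_{p',q',r'}$. We call the images \emph{minors}.

A configuration of type $(3,3,r)$ is a set of points $p_i=(x_i,y_i)\in\bbP^2\times \bbP^2$ with the following properties.
\begin{itemize}
\item[(G1)] No three of the $x_i$ lie on a line and no six on a conic. The same holds for the $y_i$.
\item[(G2)] For any five of the points, say $p_1,\ldots,p_5$, the cross-ratio of the four lines $\langle x_1,x_i\rangle$ differs from that of the four lines $\langle y_1,y_i\rangle$.
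\end{itemize}
The first is standard. For the second, observe that after a reordering the two cross-ratios are $\lambda_{111}$ and $\lambda_{211}$, and that $b_1$ turns their quotient into an entry of the array. Such an entry cannot be $1$.

\subsection{}\label{Y} For $p,q,r\ge 3$, a configuration fixed by $N_{p,q,r}$ will be called a \emph{$Y$-configuration}. We need only two facts about the $Y$-groups (\cite{Atlas}, pp. 232--233, \cite{CNS}).
\begin{itemize}
\item[(Y1)] $W_{3,3,3}/N_{3,3,3}\cong 3^5\rtimes W(E_6)$. Equivalently, $N_{3,3,3}$ is the group of translations by $3E_6^*$ in the affine Weyl group $W_{3,3,3}=E_6\rtimes W(E_6)$.
\item[(Y2)] $W_{3,3,4}/N_{3,3,4}\cong 2\times O_7(3)$, where $O_7(3)$ is the simple group.
\end{itemize}
By (Y1), the notion of a $Y$-configuration is symmetric in $p,q,r$. All translates of a $Y$-configuration, and all its minors with $p',q',r'\ge3$, are again $Y$-configurations.

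Let $\gamma$ be the longest element of $W_{2,3,4}=W(E_7)\subset W_{3,3,4}$. It acts trivially on $U_{2,3,4}$. The corresponding automorphism of the del Pezzo surface of degree 2 is the Geiser involution (see \cite{DO}).

\subsection{Lemma}\label{gamma} {\it The element $\gamma$ fixes every $Y$-configuration of type $(3,3,4)$.}

\begin{proof} The root lattice of $T_{3,3,4}$ is the orthogonal sum of $E_6$ and a hyperbolic plane. Its reduction modulo 3 has the radical $3E_6^*/3E_6$, and $E_7/3E_7$ maps isomorphically onto the quotient by the radical. On this quotient the translations by $3E_6^*$ act trivially and $\gamma$ acts as $-1$. The image of $W_{3,3,4}$ is not abelian, so the factor $O_7(3)$ in (Y2) acts faithfully. Hence $\gamma$ is central modulo $N_{3,3,4}$.

Now $\gamma$ does not change the projective class of $(x_1,\ldots,x_7)$. On $Y$-configurations it commutes with the exchange $c_1$ of the two factors. So it does not change the class of $(y_1,\ldots,y_7)$ either.
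\end{proof}

\section{Elliptic sextics in $\bbP^2\times\bbP^2$}
\subsection{}\label{sextic} By an \emph{elliptic sextic} we mean an integral curve $D\subset\bbP^2\times\bbP^2$, possibly singular, which each projection maps isomorphically onto a cubic, and on which the two hyperplane classes $L_1,L_2$ are different. As a sheaf on the first plane, $L_2$ has a resolution
\begin{equation}\label{res}
0\to\calO(-1)^3\to\calO^3\to L_2\to 0
\end{equation}
(see \cite{Beauville}). Thus the bilinear forms vanishing on $D$ form a net $\calN$ with zero scheme $D$, and bilinear forms cut out the complete system $|L_1+L_2|$.

No member of $\calN$ has rank one, and every point of the first cubic is the left kernel of exactly one member. So the left kernel gives an isomorphism from the cubic $\Sigma\subset\bbP(\calN)$ of singular forms onto $D$. We use it to identify the two curves.

\subsection{}\label{chi} Suppose that a configuration $\calP$ of type $(3,3,r)$ lies in the smooth locus of $D$. Let $\chi$ be the homomorphism from the free abelian group on $H_1,H_2,E_1,\ldots,E_{r+3}$ to $\Pic(D)$ with $\chi(H_\nu)=L_\nu$ and $\chi(E_i)=p_i$. The group $W_{3,3,r}$ acts on this lattice. The generator $b_1$ acts by
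\[H_1\mapsto H_1+\alpha_0,\quad H_2\mapsto H_2+2\alpha_0,\quad E_i\mapsto E_i+\alpha_0\ \ (i\le 3),\]
where $\alpha_0=H_1-E_1-E_2-E_3$, and the other generators act by permutations. The classes of degree zero form the root lattice.

Restricting the formula for $b_1$ to $D$, we see that $w\calP$ lies in the smooth locus of a copy of $D$, with $\chi$ replaced by $\chi\circ w^{-1}$. Every root is conjugate to $E_1-E_2$, so \emph{$\chi$ kills no root}.

For $r=3$ the null root is $\delta=H_1+H_2-E_1-\cdots-E_6$. We put
\[\epsilon=\chi(\delta)=L_1+L_2-p_1-\cdots-p_6 .\]

\subsection{Proposition}\label{six} {\it A configuration of six smooth points of an elliptic sextic is a $Y$-configuration if and only if $3\epsilon=0$.}

\begin{proof} The translation $t_\beta$ by $\beta\in E_6$ replaces $\chi(\alpha)$, for a root $\alpha$, by $\chi(\alpha)\pm(\alpha,\beta)\epsilon$. If $3\epsilon=0$ and $\beta\in 3E_6^*$, then $\chi$ is unchanged in degree zero. Hence a translation of $D$ identifies $t_\beta\calP$ with $\calP$.

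For the converse we may assume $\epsilon\ne0$. Then every form through $\calP$ contains $D$, so $\calP$ determines $D$. Let $\beta$ be three times a minuscule weight. The equality $t_\beta\calP=\calP$ gives an automorphism $\zeta$ of $\Pic^0(D)$ such that
\[\zeta\chi(\alpha)=\chi(\alpha)\pm(\alpha,\beta)\epsilon .\]
The roots orthogonal to $\beta$ contain a system $A_4$. If $\zeta\ne1$, then $\chi$ maps this system to the kernel of $\zeta-1$, a group of order at most 4, and so kills a root. Thus $\zeta=1$ and $3\epsilon=0$.
\end{proof}

\subsection{}\label{forms} Let $\calB$ be the space of bilinear forms $B=\sum b_{kl}\xi_k\eta_l$ vanishing on a configuration $\calP$. Each generator identifies $\calB$ linearly with the corresponding space of the transformed configuration, and preserves the determinant up to a factor. This is obvious except for $b_1$. In that case the forms have zero diagonal, and the new form is given by $b'_{ml}=b_{kl}$, where $\{k,l,m\}=\{1,2,3\}$. If the left kernel $z$ of $B$ has nonzero coordinates, then the left kernel of $B'$ is $1/z$.

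\subsection{Lemma}\label{pencil} {\it Let $\calP$ be a configuration of type $(3,3,4)$.
\begin{itemize}
\item[(i)] No member of $\calB$ has rank one, and none has $x_i$ and $y_i$ as its two kernels. This holds already for forms through five of the points, $p_i$ among them.
\item[(ii)] No pencil in $\calB$ consists of singular forms.
\item[(iii)] $\dim\calB\le 3$, and $\dim \calB=2$ if $\calP$ is a $Y$-configuration.
\end{itemize}}

\begin{proof} (i) A form of rank one vanishes at no more than four of the points. A form of rank two with kernels $x_i,y_i$ defines a projectivity between the pencils of lines through them, which contradicts (G2).

(ii) Such a pencil has constant rank 2. By Kronecker's classification, up to coordinates and the exchange of factors, it is either
\[\langle \xi_1\eta_2-\xi_2\eta_1,\ \xi_1\eta_3-\xi_2\eta_2\rangle\]
or a pencil of skew forms. In the first case six of the $y_i$ lie on the conic $\eta_2^2=\eta_1\eta_3$. In the second case $x_i=y_i$ unless $x_i$ les on a certain line, so $x_i=y_i$ for five indices. Both cases are excluded by \ref{general}.

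(iii) The relations $\sum\mu_i\,x_i\otimes y_i=0$ form a space of dimension $\dim\calB-2$. Testing on products of two linear forms, we see that a nonzero relation involves at least six points. Suppose that $\mu,\mu'$ are independent relations. For any linear forms $\ell,\ell'$, the numbers $\mu_i\ell(y_i)+\mu_i'\ell'(y_i)$ give a linear relation among the $x_i$. Such relations form a space of dimension 4. So these numbers all vanish for two independent pairs $(\ell_1,\ell_1')$, $(\ell_2,\ell_2')$, and $\ell_1,\ell_2$ must be independent. The conic $\ell_1\ell_2'-\ell_1'\ell_2$ contains six of the $y_i$, hence is zero, and $\ell_\nu'=c\ell_\nu$ for a constant $c$. Then $\mu+c\mu'$ involves at most one point, a contradiction.

Suppose now that $\calP$ is a $Y$-configuration and $\calB$ is a net. By (ii), the singular members form an integral cubic and have distinct left kernels. These kernels fill an irreducible curve through the $x_i$, given by a cubic determinant, and by (G1) this cubic is integral. So the net defines a resolution \eqref{res}, and its zero scheme is an elliptic sextic $D$. By (i), $D$ is smooth at the $p_i$.

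Apply Proposition \ref{six} to the sextuples in all the translates of $\calP$. We get $3\chi(\alpha)=0$ for every root $\alpha$. Hence the $p_i$ and the six distinct points $q_j\sim L_1-p_1-p_j$, $j\ge 2$, lie in one coset of the 3-torsion subgroup, which has at most nine elements. By (G1), each $q_j$ is equal to $p_1$, or to $p_j$, or to one of the two points of the coset outside $\calP$. Each of these four possibilities occurs for at most one $j$. This is a contradiction.
\end{proof}

\section{Seven points and the group $O_7(3)$}
\subsection{}\label{triang} We call a configuration of type $(3,3,4)$ \emph{triangular} if there are coordinates, with coordinate points $v_1,v_2,v_3$ in the first plane, such that
\begin{itemize}
\item the $x_i$ have nonzero coordinates and $y_i=1/x_i$;
\item no cubic contains all ten points $x_i,v_k$;
\item for each $k\in\bbZ/3$, some cubic $R_k$ through $x_1,\ldots,x_7$ and $v_{k+1}$ is singular at $v_k$.
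\end{itemize}
In this case $\calB$ is the pencil of traceless diagonal forms.

\subsection{}\label{surface} Let $\calP$ be any configuration of type $(3,3,4)$ with $\dim\calB=2$. By Lemma \ref{pencil}, we may write $\calB=\langle \xi\cdot\eta,\ A\xi\cdot\eta\rangle$, where $A$ has one Jordan block for each eigenvalue. The zero locus $X_0$ of $\calB$ is the graph of the quadratic transformation $\xi\mapsto\xi\times A\xi$. It is a del Pezzo surface of degree 6 with at most one singular point, and it is smooth at the $p_i$. Its minimal resolution $X_1$ is the blow-up of the first plane at three non-collinear points $v_1,v_2,v_3$, possibly infinitely near. The proper points among them are the left kernels of the singular members of $\calB$.

Let $X$ be the blow-up of $X_1$ at $\calP$. Denote by $e_k$ and $E_i$ the exceptional classes of $v_k$ and $p_i$. Then
\[H_2=H_1+\alpha,\qquad \alpha=H_1-e_1-e_2-e_3 .\]
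The exceptional classes of the second projection of $X_1$ are $e_k'=e_k+\alpha$. The class $\alpha$ is not effective, since $\alpha\cdot H_2=-1$. Bilinear forms cut out the complete system $|-K_{X_1}|$, so $|-K_X|=\emptyset$.

Let $Z$ be the blow-up of $x_1,\ldots,x_7$. It is a del Pezzo surface of degree 2, the double plane branched along a smooth quartic. We have a birational morphism $\pi:X\to Z$. Let $V\subset Z$ be the set where $\pi^{-1}$ is not defined.

\subsection{Lemma}\label{geiser} {\it If $\calP$ is a $Y$-configuration, then the Geiser involution fixes every point of $V$.}

\begin{proof} The set $V$ has one point $v(B)$ for each singular member $B$ of $\calB$. It is the left kernel of $B$, unless this kernel is some $x_i$. In that case it is the direction at $x_i$ of the line $B(\cdot,y_i)=0$. This description shows that $v(B)$ is continuous on the irreducible variety of pairs $(\calP,B)$, where $B$ has rank 2 and $\calP$ consists of smooth points of $\{B=0\}$ satisfying (G1). By \ref{forms}, $v(B)$ is unchanged when we apply $b_1$ to a general pair and identify the two surfaces $Z$. By continuity this holds for all pairs under consideration, and so for all elements of $W(E_7)$.

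By Lemma \ref{gamma}, the Geiser involution therefore preserves $V$, together with the multiplicities of the corresponding roots of the determinant on $\calB$. If it exchanged two points, then $V$ would consist of three points with at most two images in the plane. They would lie on an anticanonical curve of $Z$, contrary to $|-K_X|=\emptyset$.
\end{proof}

Thus, for each $v\in V$, there is a unique curve $C_v\in|-K_Z|$ singular at $v$. It lies over a tangent line to the quartic. If a $(-1)$-curve passes through $v$, then it is one of the two components of $C_v$.

\subsection{Lemma}\label{tangent} {\it Let $\calP$ be a $Y$-configuration. No point of $V$ lies on a $(-1)$-curve of $Z$. For each proper point $v_k$, the strict transform of $C_{v_k}$ passes through another point $v_l$.}

\begin{proof} For a proper point $v_k$, put $F=3H_1-2e_k-E_1-\cdots-E_7$. This class is effective. If $v_k$ is not one of the $x_i$, this follows from the existence of $C_{v_k}$. If $v_k=x_i$, then the corresponding point $v=\pi(E_i)$ of $V$ lies on the exceptional curve over $x_i$. The other component of $C_v$ is a cubic with a double point at $x_i$. It passes through $v$, so its pull-back contains $E_i$ and again gives a member of $|F|$. Exchanging the two factors, we see that
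\[3H_2-2e_k'-E_1-\cdots-E_7=F+\alpha\]
is effective too.

Assume first that $V$ avoids the exceptional curves over the $x_i$. Suppose that the strict transform $C$ of $C_{v_k}$ passes through no other $v_l$. Then $C$ has class $F$. If $C$ is irreducible, then $(F+\alpha)\cdot C=-1$. Otherwise $C=C_1+C_2$ comes from a line through two of the $x_i$ and the conic through the other five, and
\[(F+\alpha)\cdot C_1=(F+\alpha-C_1)\cdot C_2=-1.\]
In both cases $C$ is fixed in $|F+\alpha|$, so $\alpha$ is effective. This contradiction shows that $C$ passes through some $v_l$.

It follows that $C_{v_k}$ is irreducible. Indeed, a line through $v_k,v_l$ and two of the $x_i$ would be contracted in the second plane. A conic through $v_k,v_l$ and five of the $x_i$ would be mapped to a line, or isomorphically onto a conic. This contradicts (G1) or (G2). So the lemma holds under our assumption.

At most six $(-1)$-curves of $Z$ meet $V$. Each belongs to 72 of the 576 sets of seven disjoint $(-1)$-curves. So the assumption holds for some translate of $\calP$ under $W(E_7)$. The first assertion of the lemma is invariant under this group, and it implies the assumption for $\calP$ itself.
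\end{proof}

\subsection{Lemma}\label{curve} {\it In the setting of \ref{surface}, assume that no point of $V$ lies on a $(-1)$-curve of $Z$. Let $B\notin\calB$ vanish at all the points except $p_j$, and assume that it does not vanish at a singular point of $X_0$. Then $B$ cuts out on $X_0$ an elliptic sextic $D_j$, smooth at the six points, whose invariant $\epsilon_j$ is nonzero. Let $d_k=D_j\cap e_k$. If a cubic through $x_1,\ldots,x_7$ is singular at $v_k$ and its strict transform passes through $v_l$, then
\begin{equation}\label{shift}
d_m=d_k-\epsilon_j,\qquad \{k,l,m\}=\{1,2,3\}.
\end{equation}}

\begin{proof} The first projection of $D_j$ is a cubic through six of the $x_i$ and through the base scheme of the quadratic transformation. Suppose that it is the union of a line and a conic. If the line contains two of the $x_i$, then it avoids $V$. So the conic contains the base scheme, and four of the $y_i$ are collinear. Otherwise the conic contains five of the $x_i$ and avoids $V$, so the base scheme lies on a line. Thus the cubic is integral.

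Its strict transform has degree at least 3 in the second plane, by (G1), so it is the whole of $D_j$. Since $D_j\cdot e_k=1$, the curve $D_j$ is isomorphic to the cubic and is smooth at the $d_k$. By (G2), $L_1\ne L_2$. By Lemma \ref{pencil}(i), $D_j$ is smooth at the six points. If $\epsilon_j=0$, then four independent forms vanish at the six points, and $\dim\calB\ge3$.

Finally, the effective class $3H_1-2e_k-e_l-\sum E_i$ has degree zero on the strict transform of $D_j$. The given divisor in this class does not contain that curve, since the cubic of $D_j$ misses $x_j$. So the class restricts trivially to $D_j$. Comparing this with $\epsilon_j=3L_1-d_1-d_2-d_3-\sum_{i\ne j}p_i$, we get \eqref{shift}.
\end{proof}

\subsection{Theorem}\label{seven} {\it A configuration of type $(3,3,4)$ is a $Y$-configuration if and only if it is triangular. In this case, for every $j$, the class $\epsilon_j$ has order $3$ and $d_{k+1}=d_k+\epsilon_j$ on $D_j$.}

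\begin{proof} Let $\calP$ be a $Y$-configuration. The forms through six of the seven points span all bilinear forms, so Lemma \ref{curve} applies for at least one $j$. By Proposition \ref{six}, $\epsilon_j$ has order 3. An infinitely near point $v_m$ gives the same point $d_m$ as the proper point below it. So Lemma \ref{tangent} and \eqref{shift} show that $\{d_1,d_2,d_3\}$ is stable under translation by $\epsilon_j$. Hence the three points $v_k$ are proper. If we number them so that $d_{k+1}=d_k+\epsilon_j$, then $C_{v_k}$ passes through $v_{k+1}$. By Lemma \ref{tangent}, applied to both factors, no $p_i$ lies on a curve contracted by a projection. Thus $\calP$ is triangular.

Conversely, let $\calP$ be triangular. As in the third paragraph of the proof of Lemma \ref{tangent}, the cubics $R_k=C_{v_k}$ are irreducible, so no $v_k$ lies on a $(-1)$-curve of $Z$. Lemma \ref{curve} applies to every $j$ and gives the last assertion of the theorem.

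The class of $R_k$ on $X$ is $-K_X+e_{k+2}-e_k$. It is fixed by the reflections in $\alpha$ and in $\alpha_0=H_1-E_1-E_2-E_3$. The generators $c_1$ and $b_1$ replace the blowing-down structure of $X$ by its images under these reflections. For $b_1$ this holds because the coordinates of $y/x$ are conics through the images of the $v_k$. These images are not collinear, since otherwise the two new plane sets would be projectively equivalent. No new $x_i$ lies on a line through two of them, by B\'ezout's theorem applied to the irreducible cubics $R_k$. Hence every translate of $\calP$ is triangular, and comes from the same surface $X$ with a different marking.

It remains to show that each $t\in N_{3,3,3}$ fixes $\calP$. By the proof of Proposition \ref{six}, a translation of $D_7$ identifies the first six points of $t\calP$ with those of $\calP$. The classes $e_k-E_1$ are orthogonal to the class $\delta$ of $D_7$, so $t$ changes them by multiples of $\delta$. Therefore the two configurations have the same cyclically ordered triple $d_1,d_2,d_3$. The six points and the $v_k$ determine the cubics $R_k$ and the quadratic transformation. Finally, $x_7$ is the last intersection point of $R_1$ and $R_2$.
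\end{proof}

\subsection{Theorem}\label{exist} {\it Triangular configurations exist and depend on six parameters. The group $W_{3,3,4}$ acts on each of their orbits as the simple group $O_7(3)$. In particular, they are Cremona special.}

\begin{proof} The cubics $R_k$ lie over the sides of a triangle inscribed in the branch quartic, each side being tangent to it at one vertex. Such quartics have the form
\[A_1\xi_1\xi_2^3+A_2\xi_2\xi_3^3+A_3\xi_3\xi_1^3+(\text{terms of degree at most 2 in each variable}).\]
They have $9-3=6$ moduli. The general one is smooth, since Klein's quartic is among them.

Take a very general such quartic. Let $Z$ be the double plane and let $X$ be its blow-up at the three points over the vertices. The sides give three disjoint smooth rational curves $R_k$ with $R_k^2=-3$ and $R_1+R_2+R_3\sim-3K_X$. Any other irreducible curve of square less than $-1$ is a $(-2)$-curve disjoint from them.

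There are no such curves. Indeed, contract the $R_k$ and take the canonical triple cover. It is smooth, with trivial canonical class and Euler number $3\cdot7+3=24$. So it is a K3 surface with a non-symplectic automorphism of order 3 (these surfaces appear in \cite{AS}). The invariant part of $H^2$ has rank 8, so the period lies in an eigenspace of dimension 7. As we have six moduli, the periods fill an open subset of $\bbP^6$ by the local Torelli theorem. Hence all algebraic classes on the very general cover are invariant. But a $(-2)$-curve would split into three curves with non-invariant classes.

Choose a plane model of $Z$. The $R_k$ have degree 3, so $X$ is the blow-up of ten distinct points $x_i,v_k$, no three of them collinear. For the same reason this remains true after any sequence of permutations of the $x_i$ and reflections in $\alpha$ and $\alpha_0$. So we obtain a triangular element of $U_{3,3,4}$.

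By (Y2), the group acts on the orbit through $2\times O_7(3)$. The central element $\gamma$ has odd length, so it generates the first factor, and it acts trivially by Lemma \ref{gamma}. The action is not trivial, since a transposition of two points fixes no configuration.
\end{proof}

\section{Eight points in $\bbP^2\times\bbP^2$}
\subsection{}\label{hesse} Let $\calP$ be triangular. We use the coordinates of \ref{triang} and identify forms with matrices. The pencil $\calB$ consists of the matrices
\[\Delta(u,u')=\mathrm{diag}(\omega^ku+\omega^{2k}u')_{k=1,2,3},\qquad \omega=e^{2\pi\sqrt{-1}/3}.\]
Let $B_j$ be the nonzero form, unique up to a scalar, which vanishes at all the points except $p_j$ and has equal diagonal entries. Call these entries $\kappa_j$. The $B_j$ form a basis of the space of matrices with constant diagonal.

The first projection of $D_j$ has the equation $\sum b_{kl}\xi_k/\xi_l=0$, where $B_j=(b_{kl})$. Since $2d_1\sim d_2+d_3$, its tangent $b_{13}\xi_2+b_{12}\xi_3=0$ at $v_1$ passes through its third point on the line $\xi_1=0$. That point is given by $b_{21}\xi_2+b_{31}\xi_3=0$. By symmetry we get
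\begin{equation}\label{flex}
b_{12}b_{21}=b_{23}b_{32}=b_{31}b_{13}.
\end{equation}
Expanding the determinant, we obtain, for $i\ne j$,
\begin{equation}\label{cubic}
\begin{split}
\det(\Delta+sB_j+tB_i)={}&u^3+u'^3-3(\kappa_js+\kappa_it)uu'+3st(n'u+nu')\\
&+G_js^3+3g_{ji}s^2t+3g_{ij}st^2+G_it^3.
\end{split}
\end{equation}
Here $G_j=\det B_j$ and $3g_{ji}=\tr(\adj(B_j)B_i)$. The constants $n,n'$ depend on $i,j$. They both vanish if and only if \eqref{flex} holds on the whole pencil $\langle B_i,B_j\rangle$.

Setting $t=0$ gives the equation of the cubic $\Sigma_j\cong D_j$. It is invariant under
\[\sigma:(u,u',s)\mapsto(\omega u,\omega^2u',s),\]
which fixes none of its smooth points and sends $d_{k+1}$ to $d_k$. Hence \emph{$\sigma$ is the translation by $-\epsilon_j$}.

\subsection{Lemma}\label{nonzero} {\it We have $(n,n')\ne(0,0)$ for all $i\ne j$.}

\begin{proof} Suppose that \eqref{flex} holds on the pencil. No nonzero member is upper triangular, for any order of the coordinates. Indeed, such a member would define a conic through $v_1$ and five of the $x$'s, whereas $v_1$ lies on no $(-1)$-curve of $Z$.

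The entries are linear forms on the pencil. Suppose that the common value in \eqref{flex} is zero. Then one entry of each pair $b_{kl},b_{lk}$ vanishes identically, and a member at which one more entry vanishes is upper triangular in some order. If the common value is a nonzero square, then some member is diagonal. So it equals $\ell\ell'$ with $\ell,\ell'$ independent. Considering the member $\ell'=0$, we see that $b_{12},b_{23},b_{31}$ are all multiples of one of these two forms, and $b_{21},b_{32},b_{13}$ of the other.

After rescaling the coordinates, every member is therefore invariant under the cyclic permutation $\tau$ of the coordinates. An invariant Laurent polynomial has zero differential at the fixed points of $\tau$. So $\tau$ fixes no smooth point of $D_j$, and acts on it as the translation by $\pm\epsilon_j$. The form $B_i$ cuts out on $D_j$ the five common points and the point $p_i+\epsilon_j$. This divisor is $\tau$-invariant, so it contains $p_i$. But $B_i(p_i)\ne0$.
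\end{proof}

\subsection{Theorem}\label{eight} {\it There are no $Y$-configurations of type $(3,3,5)$.}

\begin{proof} Let $p_1,\ldots,p_8$ be one. Any seven of the points form a triangular configuration. We use the notation of \ref{hesse} for the first seven.

Suppose that $\calB$ vanishes at $p_8$. Then any seven of the points have the same pencil $\calB$. So the members of $\langle B_6,B_7\rangle$ vanishing at $p_6$, at $p_7$ and at $p_8$ are distinct, and they all satisfy \eqref{flex}. These equations are quadratic, so they hold on the whole pencil. This contradicts Lemma \ref{nonzero}.

Thus, for $j\le7$, the pencil $\calB_j$ of forms through all the eight points except $p_j$ is different from $\calB$. It is a line in the plane of $\Sigma_j$. By Theorem \ref{seven}, it meets $\Sigma_j$ in an orbit of the translation by $\epsilon_j$, since $\epsilon_j$ depends only on the six points of $D_j$. So the line $\calB_j$ is $\sigma$-invariant. Every such line other than $s=0$ passes through the point $B_j$. Hence $B_1,\ldots,B_7$ all vanish at $p_8$. This is absurd, because the forms with constant diagonal have no common zero.
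\end{proof}

\section{Seven points in $(\bbP^2)^3$}
\subsection{}\label{transpose} Theorem \ref{eight} does not cover the type $(3,4,4)$ of the smallest Fischer group. For this we need the geometric meaning of one of the symmetries from \ref{arrays}.

Write $\one=(1,1,1)$. Let $\calQ$ be a configuration of type $(3,3,3)$, and let $\hat\calQ$ be obtained from it by exchanging the first and the third index of the array. After the three coordinate points, they consist of
\[\calQ:\ (\one,\one),\ (x,y),\ (x',y'),\qquad\quad \hat\calQ:\ (\one,\one),\ (x,x'),\ (y,y').\]
Assume that they lie in the smooth loci of elliptic sextics $D\cong\Sigma$ and $\hat D\cong\hat\Sigma$, with nonzero invariants $\epsilon$ and $\hat\epsilon$. This is an open condition. Let $S$ be the cubic surface obtained by blowing up the first projection of $\calQ$. We view $D$ as a plane section of $S$. Let $\calW$ be the 4-dimensional space of forms through the first five points of $\hat\calQ$. Put
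\[\Phi_z(\xi,\eta)=\det\bigl[\,\one\times z,\ \ \xi\circ(x\times z),\ \ \eta\circ(x'\times z)\,\bigr],\]
where $\times$ is the vector product and $\circ$ is the coordinatewise product.

\subsection{Lemma}\label{assoc} {\it
\begin{itemize}
\item[(i)] The map $z\mapsto\Phi_z$ identifies $S$ with the cubic surface of singular forms in $\bbP(\calW)$. It restricts to an isomorphism $\psi:\Sigma\cong D\to\hat\Sigma$.
\item[(ii)] The isomorphism $\psi$ sends $\epsilon$ to $-\hat\epsilon$.
\item[(iii)] If we reorder the six points of $\hat\calQ$ and change $\calQ$ accordingly, then $\psi$ is unchanged under the identifications of \ref{forms}.
\end{itemize}}

\begin{proof} (i) The form $\Phi_z$ has zero diagonal. It vanishes at $(\one,\one)$, where the three columns are orthogonal to $z$, and at $(x,x')$, where they are orthogonal to $\one$. So $\Phi_z\in\calW$. As a function of $z$, it is a cubic vanishing at the six blown-up points.

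The form $\Phi_z$ is singular, with left kernel $J(z)=(\one\times z)/(x\times z)$. The point $J(z)$ lies on the line $\langle x,z\rangle$. It also lies on the conic through the coordinate points, $\one$ and $z$, whose equation is $\sum_k(\one\times z)_kz_k/\xi_k=0$. In general $J(z)\ne z$, so $J$ is the birational involution which exchanges the two intersection points. A proper subsystem of $|-K_S|$ cannot define a birational map, so $\Phi$ is the anticanonical embedding.

The forms with zero diagonal and with left kernel at a point $z$ with nonzero coordinates are
\begin{equation}\label{kernel}
B(\xi,\eta)=\sum_k\mu_k(\xi\times z)_k\,\eta_k .
\end{equation}
One of them vanishes on $\calQ$ exactly when $\Phi_z(y,y')=0$. Thus $D$ is mapped onto $\hat\Sigma$.

(ii) By continuity we may assume that $\calQ$ is general, here and in (iii). For $z=J(y)$, the vectors $\one\times z$ and $y\circ(x\times z)$ are proportional. So a pencil of forms \eqref{kernel} vanishes at the first five points of $\calQ$. It follows that the four independent forms through these five points have a sixth common zero $q\in D$, lying over $J(y)$. Then $\epsilon=q-p_6$, where $p_6$ lies over $x'$. In the same way $\hat\epsilon=\hat q-\hat p_6$, where $\hat q$ lies over $J(x')$ and $\hat p_6$ lies over $y$. On the first projections, the map $D\to\hat D$ is $J$. So it sends $q$ to $\hat p_6$ and $p_6$ to $\hat q$.

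(iii) The permutations of the first five points of $\hat\calQ$ lie in $W_{2,3,3}$. They change neither the surface $S$ with its curve $\Sigma$ (see \ref{forms}) nor the space $\calW$. A general cubic surface has no automorphisms, so they do not change $\psi$.

The transposition of the last two points exchanges the two factors for $\calQ$. For $B\in\Sigma$, formula \eqref{kernel} gives
\[\psi(B)=\det\bigl[\,B(\one,\cdot),\ \ \xi\circ B(x,\cdot),\ \ \eta\circ B(x',\cdot)\,\bigr].\]
After the exchange we get the same expression with $B(\cdot,\one)$, $B(\cdot,y)$, $B(\cdot,y')$. By \eqref{kernel}, we can write $B(\xi,\eta)=\det[\one,T_1\xi,T_2\eta]$ with diagonal matrices $T_1,T_2$. Wherever $B$ vanishes, the vectors $\one\times T_1\xi$ and $\one\times T_2\eta$ are proportional. So the two matrices differ only by a rescaling of rows and columns, and their determinants are proportional.
\end{proof}

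\subsection{}\label{setup} Suppose that $\calR$ is a $Y$-configuration of type $(4,3,4)$, that is, seven points in $(\bbP^2)^3$. Omit the last point and exchange the first and the third index. We get a triangular configuration $\calP$, for which we use the notation of \ref{hesse}. A reordering of $\calP$ amounts to replacing $\calR$ by a translate.

Let $S$ be the blow-up of the first six points of $\calR$ in the first plane, and let $o\in S$ be the seventh point. By Lemma \ref{assoc}, $S$ is the surface \eqref{cubic} with $\{i,j\}=\{6,7\}$.

The projection of $\calR$ to the first two factors is triangular too. Its three points $v_k$ give a triple $V_7\subset\Sigma_7$. Its cubics $R_k$ are the tangent plane sections of $S$ at the points of $V_7$, and they pass through $o$. By Theorem \ref{seven} and Lemma \ref{assoc}(ii), we have $v_{k+1}=\sigma(v_k)$. The first and the third factor give in the same way a triple $V_6\subset\Sigma_6$, with the same point $o$.

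By Lemma \ref{assoc}(iii), the triple $V_7$ does not depend on the order of the first six points of $\calP$. Reordering $\calP$, we thus obtain a $\sigma$-orbit $V_j$ of smooth points on each $\Sigma_j$, with the following properties.
\begin{itemize}
\item[(a)] The tangent line to $\Sigma_j$ at $v\in V_j$ passes through $\sigma(v)$.
\item[(b)] For any $i\ne j$, the tangent planes to the surface \eqref{cubic} at the points of $V_i\cup V_j$ have a common point.
\end{itemize}

\subsection{Lemma}\label{adjugate} {\it One can rescale the $B_j$ so that, with $w_j=\kappa_j^2-\kappa_j+1$, we have
\begin{equation}\label{rel}
w_j\ne0,\qquad G_j=w_j(\kappa_j+1),\qquad g_{ji}=w_j(\kappa_i-1)\quad (i\ne j).
\end{equation}}

\begin{proof} Let $v=(u,u',s)\in V_j$. Put $m=uu's$ and
\[f_0=G_js^3-\kappa_jm,\qquad f_1=u^3-\kappa_jm,\qquad f_2=u'^3-\kappa_jm.\]
The equation of $\Sigma_j$ and property (a) give
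\[f_0+f_1+f_2=f_0+\omega f_1+\omega^2f_2=0.\]
So $f_1=\omega f_0$ and $f_2=\omega^2f_0$. If $m=0$, then $f_0f_1f_2=0$, so all the $f_k$ vanish and $v$ is singular. Thus we may write $f_0=\rho m$, where $\rho$ is the same for the three points of $V_j$. Then
\[u^3=(\kappa_j+\omega\rho)m,\qquad u'^3=(\kappa_j+\omega^2\rho)m,\qquad G_js^3=(\kappa_j+\rho)m .\]
Hence $uu'/s^2=\kappa_j^2-\kappa_j\rho+\rho^2$ and $G_j=\kappa_j^3+\rho^3$. If $\rho=0$, then $\Sigma_j$ is a union of three lines. So we can rescale $B_j$ to have $\rho=1$. This gives the first two assertions.

In coordinates $(\bar u,\bar u',\bar s,\bar t)$, the tangent plane to \eqref{cubic} at $v$ is
\[\frac{f_1}{u}\bar u+\frac{f_2}{u'}\bar u'+\frac{f_0}{s}\bar s+(g_{ji}s^2-\kappa_iuu'+n'us+nu's)\,\bar t=0.\]
Replace $v$ by $\sigma(v)$ and $\sigma^2(v)$, and separate the three characters of $\sigma$. We find that the three planes meet in the single point
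\[(\omega^2n,\ \omega n',\ g_{ji}/w_j-\kappa_i,\ -1).\]
By symmetry, the tangent planes at $V_i$ meet in the point
\[(\omega^2n,\ \omega n',\ -1,\ g_{ij}/w_i-\kappa_j).\]
By (b), these two vectors are proportional. By Lemma \ref{nonzero}, they are equal.
\end{proof}

\subsection{Theorem}\label{fischer} {\it There are no $Y$-configurations of type $(4,3,4)$.}

\begin{proof} We keep the notation of \ref{setup} and \eqref{rel}. Represent evaluation at $p_i$ by a matrix $P_i$ of rank one, scaled so that $\tr(B_iP_i)=1$. The $P_i$ form the basis dual to the $B_j$ in the space of matrices with constant diagonal. By \eqref{cubic}, the matrix $\adj B_j$ is orthogonal to $\calB$, so it lies in this space. Thus \eqref{rel} says that
\begin{equation}\label{M}
\adj B_j=3w_j(M+2P_j),\qquad M=\sum_i(\kappa_i-1)P_i .
\end{equation}
We also have $I=3\sum\kappa_iP_i$, where $I$ is the identity matrix.

Let $\langle\ ,\ \rangle$ be the second differential of the determinant at $M$, and put $\theta_i=\tr(\adj(M)P_i)$. Then $\langle P_i,P_i\rangle=0$ and $\langle M,P_i\rangle=2\theta_i$. By \eqref{M}, the matrix $\adj(M+2P_j)$ is a multiple of $B_j$. Pairing it with $P_i$, we get
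\[\theta_i+2\langle P_i,P_j\rangle=0\qquad(i\ne j).\]
So all the $\theta_i$ have the same value $\theta$, and
\[2\theta=\langle M,P_i\rangle=-\frac{\theta}{2}\sum_{j\ne i}(\kappa_j-1).\]

Suppose that $\theta=0$. Then $\langle\ ,\ \rangle$ vanishes on the matrices with constant diagonal. Evaluating it on pairs of off-diagonal matrix units gives $M=0$. So $\kappa_j=1$ and $\det B_j=2$, while $\adj B_j$ has rank one. This is impossible.

Therefore $\kappa_j=1/3$ for all $j$, and $M=-\frac23I$. By \eqref{rel} and \eqref{M}, the matrix $B_7$ is invertible and is a linear combination of $I$ and $P_7$. Rescale the coordinates so that $p_7=(\one,\one)$. Then $B_7$ is symmetric, and the exchange of the two factors is an involution of $D_7$. It sends $e_k$ to $e_k'$, so it fixes the class $d_2-d_1=\epsilon_7$ of order 3. Hence it acts trivially on $\Pic^0(D_7)$. Since it exchanges $L_1$ and $L_2$, we conclude that
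\[2\chi(H_1-H_2)=0\quad\text{on } D_7 .\]

The same conclusion holds for every translate of $\calR$ under $W_{3,3,3}$. So $2\chi$ kills all the roots of $T_{3,3,3}$. In particular, the six distinct points $p_1,\ldots,p_6$ differ from each other by 2-torsion classes. But there are at most four such classes.
\end{proof}

Summarizing, we obtain our main result.

\subsection{Theorem}\label{main} {\it Let $3\le p\le q\le r$. The kernel $N_{p,q,r}$ of the $Y$-presentation fixes a complex configuration of type $(p,q,r)$ if and only if $(p,q,r)=(3,3,3)$ or $(3,3,4)$. In particular, the $Y$-presentations of the Fischer groups, the Baby Monster and the Monster are not realized by the Cremona action on any orbit.}

\begin{proof} The triangular configurations of Theorem \ref{exist} and their minors give the two types. In any other type, a $Y$-configuration would have a minor of type $(3,3,5)$ or $(3,4,4)$. By the symmetry in \ref{Y}, this contradicts Theorem \ref{eight} or Theorem \ref{fischer}.
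\end{proof}

\subsection{Remark} The theorem does not say that the other types have no Cremona special sets. It says that the spider element acts nontrivially on every orbit. I do not know whether a sporadic group can occur through a different homomorphism from $W_{p,q,r}$.

\end{document}
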